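# Checking Wasserstein Autoregression from a Few Draws per Period

Claude

*Autonomous unpublished manuscript*

## Abstract

Wasserstein autoregressions describe time series of distributions, but the data usually consist of $N$ draws from each of $n$ distributions. Existing diagnostic theory treats the distributions as observed. We show that they need not even be estimable. With fixed $N$ and an unknown barycenter, we obtain a root-$n$ normal estimator and a chi-square portmanteau test. A second test has level at most $\beta$ in every finite sample. For quantile functions of smoothness $s\ge1/2$, it detects violations of the Yule–Walker equations of order
$$n^{-1/2}+N^{-2s}+(N\log n)^{-s}$$
without knowing $s$, and no test improves on this order. Finally, for transport autoregressions of any order, a valid test can be consistent against every stationary ergodic alternative if and only if $N\to\infty$.

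## 1 Introduction

Many time series have a probability distribution as their value at each date. Examples are cross-sections of incomes, intraday returns, and the temperatures of successive summers. Such a distribution is seen only through finitely many measurements, and these are often dependent.

Several autoregressive models have been built on the Wasserstein geometry. Zhang, Kokoszka and Petersen (2022) work in the tangent space at the barycenter. Zhu and Müller (2023) compose random monotone maps, which gives the autoregressive transport map (ATM) model. Ghodrati and Panaretos (2024) add a functional parameter to it. Dai, Jiang, Li and Shao (2025) obtain a normal limit for the ATM coefficient and construct portmanteau tests. They assume fully observed transport maps and leave inference from estimated or partially observed maps open, because sampling errors pass nonlinearly through the model.

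Recent results for independent distributions suggest a real obstruction. With bounded $N$ the barycenter is not identified (Peng et al., 2026). Without smoothness, root-$n$ estimation of the barycenter or the covariance kernel requires $N\gtrsim n^2/\log n$ (Bourarach, Heck and Patilea, 2026). We show that this obstruction limits the power of diagnostic tests but not their validity, and we determine the loss of power. There are three main results.

(a) Fixed $N$ is enough for a root-$n$ normal estimator and a chi-square portmanteau test (Theorems 3.1 and 4.1). Two independent draws per period identify the ATM(1) coefficient whenever the mean of the distribution varies over time. A variant allows arbitrary dependence within periods. In contrast, plugging in empirical quantile functions fails whenever $N=o(\sqrt n)$.

(b) An explicit test has finite-sample level without stationarity, mixing or smoothness assumptions. It attains the minimax detection boundary for all $n$ and $N$, adaptively in the smoothness (Theorem 4.2).

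(c) The full ATM($p$) specification, including independence of the innovations, can be tested consistently against all stationary ergodic alternatives exactly when $N\to\infty$, at any speed (Theorem 4.3).

We also show that the barycenter-centered ATM(1) model has no nondegenerate solution with a negative coefficient. Thus (a) and (b) apply to its whole effective parameter range.

The closest work in technique is Bourarach et al. (2026). They use unbiased Legendre projections based on the L-moments of Hosking (1990), splitting within each sample, and moment matching along affine families. We use all three devices. Moment-matching lower bounds go back to Lepski, Nemirovski and Spokoiny (1999). Lagged instruments for noisy autoregressions go back to Walker (1960), and Seong and Seo (2021) use instruments for estimated densities. Our chi-square statistic is an overidentification statistic in the sense of Hansen (1982). The compactness argument behind (c) follows the approach of Ryabko (2012) for finite alphabets.

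Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(0,1)$, while $|\cdot|$ and $|\cdot|_1$ are the Euclidean and $\ell^1$ norms. The symbols $\to_d$ and $\to_p$ denote convergence in law and in probability. Proofs are in the Appendix.

## 2 Background on quantile functions and order statistics

We rescale the common compact support to $[0,1]$. A law $\mu$ has quantile function $Q_\mu(u)=\inf\{x\in[0,1]:\mu[0,x]\ge u\}$, and $d_W(\mu,\nu)=\|Q_\mu-Q_\nu\|$. Let $\mathcal T$ be the set of nondecreasing maps of $[0,1]$ that fix both endpoints. With $T^{-1}$ the generalized inverse, put
$$\alpha\odot T=\begin{cases}(1-\alpha)\,\mathrm{id}+\alpha T,&0\le\alpha\le1,\\ (1-|\alpha|)\,\mathrm{id}+|\alpha|T^{-1},&-1\le\alpha<0.\end{cases}$$

Let $\varphi_0,\varphi_1,\dots$ be the orthonormal Legendre polynomials on $[0,1]$. Let $\Pi_m$ be the projection onto the first $m$ of them. For a sample size $M$, set
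$$b_j(u)=\binom{M-1}{j-1}u^{j-1}(1-u)^{M-j},\qquad \lambda_l=\prod_{i=1}^l\frac{M-i}{M+i}.$$
Then $Mb_j$ is the density of the $j$th of $M$ uniform order statistics. Derriennic (1981) proved that
$$M\sum_{j=1}^M\langle\varphi_l,b_j\rangle b_j=\lambda_l\varphi_l,\qquad 0\le l<M.\tag{1}$$
For $x\in\mathbb R^M$ and $1\le m\le M$, define
$$\mathsf Bx=\sum_jx_jb_j,\qquad L_mx=\sum_{l<m}\lambda_l^{-1}\langle\mathsf Bx,\varphi_l\rangle\varphi_l,\qquad \tau_m=1+\frac1{\lambda_{m-1}\sqrt M}.$$
For $h\ge1$, let $m(h)$ be the largest $m\le M$ with $\lambda_{m-1}\ge h^{-1/4}$.

**Lemma 2.1.**

(i) If $x$ is a sorted i.i.d. sample of size $M$ from $\mu$, then $\mathbb EL_mx=\Pi_mQ_\mu$.

(ii) Every sorted $x\in[0,1]^M$ satisfies $\|L_mx\|^2\le M^{-1}|x|^2+\tau_m-1\le\tau_m$.

(iii) Every nondecreasing $Q:[0,1]\to[0,1]$ satisfies $\|Q-\Pi_mQ\|\le m^{-1/2}$.

(iv) $m(h)\ge\frac12\min\{M/2,\sqrt{M\log h/8}\}$.

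The bound in (ii) is deterministic, so it also applies to dependent draws. We will use two degrees, $m_1=m(M)$ and $m_2=m(n)$. They satisfy $\tau_{m_1}\le1+M^{-1/4}$ and $\tau_{m_2}\le2n^{1/4}$.

## 3 ATM model and estimation from samples

### 3.1 The model

Write $Q_t=Q_{\mu_t}$ and $\mathcal F_t=\sigma(\mu_{t'}:t'\le t)$. The barycenter $\mu_F$ of a stationary sequence has quantile function $q=\mathbb EQ_t$. Suppose its distribution function $F$ is continuous, so that $T_t=Q_t\circ F$ transports $\mu_F$ to $\mu_t$. The ATM(1) model is
$$T_t=T_{\epsilon_t}\circ[\alpha\odot T_{t-1}],\qquad|\alpha|<1.\tag{2}$$
The innovations $T_{\epsilon_t}\in\mathcal T$ are i.i.d. with mean $\mathrm{id}$, and each is independent of all earlier maps and innovations.

**Proposition 3.1.** Let a stationary sequence satisfy (2).

(i) If $\alpha<0$, then $\mu_t=\mu_F$ almost surely.

(ii) If $\alpha\ge0$, then the sequence is ergodic and $\mathbb E[Q_t\mid\mathcal F_{t-1}]=(1-\alpha)q+\alpha Q_{t-1}$.

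As a recursion on $\mathcal T$, (2) does have nondegenerate stationary solutions with $\alpha<0$. By (i), they are not transports from the barycenter. Section 4.3 covers them.

In view of (ii), we fix $p\ge1$ and a compact set $\Theta\subset\mathbb R^p$ containing $0$, and consider
$$H_0:\quad\mathbb E[Q_t(u)\mid\mathcal F_{t-1}]=q_0(u)+\sum_{j=1}^p\alpha_jQ_{t-j}(u),\qquad0<u<1,\tag{3}$$
for some $\alpha\in\Theta$ and some bounded measurable function $q_0$. With $p=1$ and $\Theta=[0,1]$, this contains every ATM(1) model. It also contains the order-$p$ model of Zhang et al. (2022) on a compact interval.

### 3.2 Estimation

Fix a number of lags $K>p$. For $t=1-K-p,\dots,n$ we observe
$$X_{ti}=Q_t(U_{ti}),\qquad i=1,\dots,N.$$
The unobserved vectors $U_t\in(0,1)^N$ are i.i.d. and independent of $\{\mu_t\}$. We form sorted blocks $x_t,z_t\in[0,1]^M$ in one of two ways.

**Design I (independent draws).** The $U_{ti}$ are independent and uniform, and $M=\lfloor N/2\rfloor\ge1$. The block $x_t$ consists of the first $M$ draws of period $t$, and $z_t$ of the next $M$.

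**Design II (arbitrary draws).** The law of $U_t$ is arbitrary and unknown, and $M=N\ge1$. The block $x_t$ is the whole sample, and $z_t=x_{t-p}$. This covers dependent measurements and quantiles recorded on a fixed grid.

Put $y_t=L_mx_t$ and $w_t=L_mz_t$. Let $\bar y_j$ and $\bar w_k$ be the averages of $y_{t-j}$ and $w_{t-k}$ over $1\le t\le n$. For $a\in\mathbb R^p$ and $1\le k\le K$, define
$$\hat\xi_{tk}(a)=\Big\langle y_t-\bar y_0-\sum_{j=1}^pa_j(y_{t-j}-\bar y_j),\ w_{t-k}-\bar w_k\Big\rangle,\qquad\hat g_k(a)=\frac1n\sum_{t=1}^n\hat\xi_{tk}(a).\tag{4}$$
Thus $\hat g(a)=\hat g(0)-\hat Ga$ for a $K\times p$ matrix $\hat G$. The estimator $\hat\alpha$ solves $\hat g_1(a)=\dots=\hat g_p(a)=0$.

Unlike Dai et al. (2025), we index residuals by quantile level and never invert an estimated map. Expected order statistics are linear in $Q_t$, so they obey (3) with the same coefficient $\alpha$, however biased they are as quantile estimates. The remaining sampling error is orthogonal to the instruments $w_{t-k}$.

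For a stationary process satisfying (3), let $e_t$ be $y_t-\sum_j\alpha_jy_{t-j}$ minus its mean. Set
$$\xi_{tk}=\langle e_t,w_{t-k}-\mathbb Ew_t\rangle,\quad G_{kj}=\mathbb E\langle y_{t-j},w_{t-k}-\mathbb Ew_t\rangle,\quad\Sigma=\sum_{|h|\le p}\mathbb E\,\xi_0\xi_h^\top.$$
Write $G_1$ and $\Sigma_1$ for the leading $p\times p$ blocks.

**Assumption 3.1.** The sequence $\{\mu_t\}$ is stationary and ergodic and satisfies (3). The matrices $G_1$ and $\Sigma$ are nonsingular. One of the following holds.

- (F) $N$ and $m$ are fixed, in either design.
- (G) Design I holds, $N\to\infty$ at any speed, and $m=m_1$. In this case $G$ and $\Sigma$ are evaluated at $y_t=w_t=Q_t$.

**Theorem 3.1.** Under Assumption 3.1,
$$\sqrt n(\hat\alpha-\alpha)\to_d\mathcal N(0,G_1^{-1}\Sigma_1G_1^{-\top}).$$
In case (G), $\hat\alpha$ differs by $o_p(n^{-1/2})$ from the estimator computed with $y_t=w_t=Q_t$.

The rank conditions are mild. Let $\gamma(k)=\mathbb E\langle Q_t-q,Q_{t-k}-q\rangle$ be the Wasserstein autocovariance, so that $\gamma(0)=\mathbb Ed_W^2(\mu_t,\mu_F)$.

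**Proposition 3.2.** Consider a stationary process satisfying (3), in Design I with fixed $N$ and $m$. If $\mu_t$ is almost surely not a point mass, then $\Sigma$ is nonsingular. If $p=1$, then
$$G_1\ge\max\{\operatorname{Var}\langle Q_t,1\rangle,\ \gamma(0)-1/m\}.$$

Hence every nondegenerate ATM(1) process whose values are not point masses admits root-$n$ inference from a fixed number of draws. Any $m>1/\gamma(0)$ and $N\ge2m$ will do, and $N=2$ suffices if the mean of $\mu_t$ is random.

The usual plug-in method behaves very differently. Let $\tilde\gamma(k)$ be the sample autocovariance of the empirical quantile functions, and let $\tilde\alpha=\tilde\gamma(1)/\tilde\gamma(0)$.

**Proposition 3.3.** Let (2) hold with $\alpha>0$. Suppose that $\operatorname{Var}\langle Q_t,1\rangle>0$ and that $\mu_t$ is almost surely not a point mass. With $N=o(\sqrt n)$ independent draws per period,
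$$\sqrt n(\tilde\alpha-\alpha)\to_p-\infty,\qquad\sqrt n\{\tilde\gamma(2)-\tilde\alpha\tilde\gamma(1)\}\to_p+\infty.$$

A portmanteau test built on these plug-in moments therefore rejects a correct model with probability tending to one.

## 4 Diagnostic tests

### 4.1 Portmanteau test

Define
$$\hat\Sigma=\frac1n\sum_{\substack{1\le t,t'\le n\\|t-t'|\le p}}\hat\xi_t(\hat\alpha)\hat\xi_{t'}(\hat\alpha)^\top,\qquad J_n=\min_{a\in\mathbb R^p}n\,\hat g(a)^\top\hat\Sigma^{-1}\hat g(a).$$
Set $J_n=\infty$ if $\hat\alpha$ is undefined or $\hat\Sigma$ is not positive definite.

**Theorem 4.1.** Under Assumption 3.1, $\hat G\to_pG$, $\hat\Sigma\to_p\Sigma$ and $J_n\to_d\chi^2_{K-p}$. In case (G), $J_n$ differs by $o_p(1)$ from the statistic computed with $y_t=w_t=Q_t$.

No bandwidth is needed, because the autocovariances of $\xi_t$ vanish beyond lag $p$. No condition links the growth of $N$ to that of $n$.

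### 4.2 Finite-sample level and the detection boundary

Write $\hat g^{(m)}$ for (4) at degree $m$. Our second test rejects $H_0$ when
$$S_n:=\min_{a\in\Theta}\ \sum_{i=1}^2\frac{n\,|\hat g^{(m_i)}(a)|^2}{8K(1+|a|_1)^2\,\tau_{m_i}^2}\ \ge\ \frac1\beta.\tag{5}$$

We measure misspecification of the latent process by the failure of its Yule–Walker equations:
$$\Delta=\min_{a\in\Theta}\max_{1\le k\le K}\Big|\gamma(k)-\sum_{j=1}^pa_j\gamma(k-j)\Big|.$$
This vanishes under $H_0$. Let $\Delta_m$ be the same quantity for the process $\Pi_mQ_t$.

For $s\ge1/2$, $A\ge1$ and $D\ge p+1$, let $\mathcal P_s(A,D)$ consist of the processes $\mu_t=f(\zeta_t,\zeta_{t-1},\dots)$, with i.i.d. $\zeta_t$, such that
$$\sum_{t\ge1}\mathbb Ed_W(\mu_t,\mu_t^*)\le D,\qquad\mathbb E\|Q_t-\Pi_mQ_t\|^2\le A^2m^{-2s}\quad(m\ge1).\tag{6}$$
Here $\mu_t^*$ is obtained by replacing all $\zeta_{t'}$ with $t'\le0$ by independent copies, as in Wu and Shao (2004). The second condition holds, for suitable $A$, when the quantile functions are bounded in a Sobolev or Hölder norm of order $s$. For $s=1/2$ it is no restriction at all, by Lemma 2.1(iii).

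**Theorem 4.2.** Let $0<\beta<1/2$ and $r_{n,N}=n^{-1/2}+N^{-2s}+(N\log n)^{-s}$.

(i) In either design and for all sample sizes, the test (5) has level at most $\beta$ under every process satisfying $H_0$, stationary or not.

In Design I there are constants $0<c<C<\infty$, depending only on $(s,A,D,K,\Theta,\beta)$, such that the following hold for all $n,N\ge2$.

(ii) The test rejects with probability at least $1-\beta$ under every process in $\mathcal P_s(A,D)$ with $\Delta\ge Cr_{n,N}$. The same holds if $\Delta_m\ge C\tau_mn^{-1/2}$ for $m=m_1$ or $m=m_2$.

(iii) The class $\mathcal P_s(A,D)$ contains an ATM(1) process with $\alpha=0$ and a process with $\Delta\ge cr_{n,N}$ whose data distributions are within $\beta$ in total variation. No level-$\beta$ test has power above $2\beta$ against the latter.

Thus sampling leaves the detection rate at $n^{-1/2}$ exactly when
$$N\gtrsim n^{1/(2s)}/\log n.$$
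For unrestricted distributions this reads $N\gtrsim n/\log n$. The corresponding threshold of Bourarach et al. (2026) for estimating the barycenter is $n^{1/s}/\log n$. Up to logarithms, checking the model needs only the square root of the number of draws needed to estimate its own centering.

For fixed $N$ and large $n$ we have $m_2=M$, and $\tau_M$ is a constant. Part (ii) then gives root-$n$ power against violations visible in $\Delta_M$. The threshold in (5) is conservative, so $J_n$ is the natural choice when Assumption 3.1 is credible.

### 4.3 Testing the full specification

Autocovariances can miss nonlinear dynamics and dependent innovations. We now ask whether every misspecification can be detected.

Fix $p\ge1$, $\bar\alpha\in(0,1)$ and $C_0>1$. Let $\mathcal M$ be the set of laws of $\{\mu_t\}$ given by stationary solutions of
$$Q_t=T_t\circ q,\qquad T_t=T_{\epsilon_t}\circ[\alpha_1\odot T_{t-1}]\circ\dots\circ[\alpha_p\odot T_{t-p}],\qquad|\alpha_j|\le\bar\alpha.\tag{7}$$
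Maps that agree almost everywhere are identified. The innovations are as in (2), with unknown law. Here $q$ is an unknown increasing bijection of $[0,1]$ with difference quotients in $[1/C_0,C_0]$. It need not be the barycenter, so negative coefficients are included. Uniqueness of the stationary solution is not assumed.

**Theorem 4.3.** Let $0<\beta<1$, and suppose each period supplies $N=N_n\ge1$ independent draws. The following are equivalent.

(i) $N_n\to\infty$.

(ii) There are tests with level at most $\beta$ on $\mathcal M$ for every $n$, whose power tends to one under every stationary ergodic law outside $\mathcal M$.

The test in the proof compares empirical product moments with all those attainable in $\mathcal M$. It involves an infinite-dimensional optimization, so it settles what is testable but is not a practical algorithm. We obtain no detection rate for (7) with $p\ge2$.

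## Appendix: Proofs

### A.1 Proof of Lemma 2.1

(i) We have $\mathbb Ex_j=M\langle Q_\mu,b_j\rangle$. By (1), $\mathbb E\langle\mathsf Bx,\varphi_l\rangle=\lambda_l\langle Q_\mu,\varphi_l\rangle$.

(ii) Put $c_l=\lambda_l^{-1}\langle\mathsf Bx,\varphi_l\rangle$. By (1), the vectors $(\sqrt{M/\lambda_l}\,\langle b_j,\varphi_l\rangle)_{j\le M}$, $l<M$, form an orthonormal basis of $\mathbb R^M$. Hence
$$M^{-1}|x|^2=\sum_{l<M}\lambda_lc_l^2,\qquad\|\mathsf Bx\|^2=\sum_{l<M}\lambda_l^2c_l^2.$$
Let $I_u$ take the value $j$ with probability $b_j(u)$. Since $\int b_j=1/M$, subtraction gives
$$\sum_{l<M}\lambda_l(1-\lambda_l)c_l^2=\int_0^1\operatorname{Var}(x_{I_u})\,du.$$
With $I_u'$ an independent copy and $F_j(u)=\mathbb P(I_u>j)$,
$$\operatorname{Var}(x_{I_u})\le\tfrac12\mathbb E|x_{I_u}-x_{I_u'}|=\sum_{j<M}(x_{j+1}-x_j)F_j(u)\{1-F_j(u)\}.$$
Now $F_j$ is the distribution function of the $\mathrm{Beta}(j,M-j)$ law, whose variance is at most $1/(4M)$. The integral $\int F_j(1-F_j)$ is half the mean absolute difference of two independent such variables, so it is at most $(8M)^{-1/2}$. Therefore
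$$\sum_{l<m}c_l^2\le\sum_{l<m}\lambda_lc_l^2+\lambda_{m-1}^{-1}\sum_{l<m}\lambda_l(1-\lambda_l)c_l^2\le M^{-1}|x|^2+\tau_m-1.$$

(iii) Since $Q=\int_0^1\mathbf 1\{Q>x\}\,dx$, it suffices to treat a single step function. Replace the step by a centered linear ramp $f$ of width $1/m$. The $L^2$ error is at most $(12m)^{-1/2}$, and $\|f'\|^2\le m$. Legendre's differential equation gives
$$\sum_ll(l+1)\langle f,\varphi_l\rangle^2\le\int_0^1u(1-u)f'(u)^2du\le m/4.$$
So $\|f-\Pi_mf\|\le(4m)^{-1/2}$. The two errors sum to less than $m^{-1/2}$.

(iv) For $1\le m\le M/2$ we have $-\log\lambda_{m-1}\le\sum_{i<m}2i/(M-i)\le2m^2/M$. If $\ell$ is the minimum in (iv), it follows that $m(h)\ge\max\{1,\lfloor\ell\rfloor\}\ge\ell/2$. ∎

### A.2 Proof of Proposition 3.1

(i) On $(0,1)$ we have $\mathbb ET_t=q\circ F\le\mathrm{id}$. Taking expectations in (2) and using stationarity gives $\mathbb ET_t=(1-|\alpha|)\mathrm{id}+|\alpha|\mathbb ET_t^{-1}$. Hence also $\mathbb ET_t^{-1}\le\mathrm{id}$.

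The completed graph of any $T\in\mathcal T$ divides the square $[0,x]^2$ into regions of areas $\int_0^x\min(T,x)$ and $\int_0^x\min(T^{-1},x)$. This gives Young's inequality with its remainder:
$$\int_0^x(T+T^{-1})-x^2=\int_0^x(T-x)_++\int_0^x(T^{-1}-x)_+.$$
For $T=T_t$, the left side has nonpositive mean and the right side is nonnegative. So almost surely both vanish for all rational $x$, and then for all $x$ by continuity.

The right side gives $T_t\le\mathrm{id}$ and $T_t^{-1}\le\mathrm{id}$. The left side then forces $T_t=\mathrm{id}$. As $F\circ q=\mathrm{id}$, we get $Q_t=T_t\circ q=q$.

(ii) Composing (2) with $q$ gives $Q_t=T_{\epsilon_t}\circ\{(1-\alpha)q+\alpha Q_{t-1}\}$. Conditioning on $\mathcal F_{t-1}$ gives the formula.

By monotonicity, $\mathbb E|T_\epsilon(x)-T_\epsilon(x')|=|x-x'|$. So the run of this recursion started from $q$ at time $t-k$ is within $\alpha^k$ of $Q_t$ in mean $L^1$ distance. Thus $Q_t$ is a fixed function of $(T_{\epsilon_t},T_{\epsilon_{t-1}},\dots)$, and the sequence is ergodic. ∎

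### A.3 The martingale decomposition and Theorem 4.2(i)

Assume only (3). Since $Q_t$ is nondecreasing, the $j$th entry of $x_t$ is $Q_t(U_{t(j)})$, where $U_{t(1)}\le\dots\le U_{t(M)}$ are the levels used in that block. Define the deterministic linear operator
$$\mathcal Lf=L_m\big(\mathbb Ef(U_{t(1)}),\dots,\mathbb Ef(U_{t(M)})\big).$$
Given the entire latent sequence, $y_t$ has mean $Y_t=\mathcal LQ_t$. We use two filtrations:
$$\mathcal G_t=\sigma(\mu_{t'},U_{t'}:t'\le t),\qquad\mathcal H_t=\sigma(\text{all }\mu_{t'};\ U_{t'},\,t'\le t;\ z_{t'},\,t'\le t+p).$$
Put $d_t=y_t-\mathbb E[y_t\mid\mathcal G_{t-1}]$ and $\eta_t=y_t-Y_t$. By (3) and Fubini's theorem, $\mathbb E[y_t\mid\mathcal G_{t-1}]=\mathcal Lq_0+\sum_j\alpha_jY_{t-j}$. Therefore
$$e_t:=y_t-\sum_{j=1}^p\alpha_jy_{t-j}-\mathcal Lq_0=d_t-\sum_{j=1}^p\alpha_j\eta_{t-j}.\tag{8}$$

The $d_t$ are martingale differences for $\mathcal G_t$, and $w_{t-k}$ is $\mathcal G_{t-1}$-measurable for $k\ge1$. In both designs the levels used in $x_t$ are independent of $\mathcal H_{t-1}$, so the $\eta_t$ are martingale differences for $\mathcal H_t$. Moreover $w_{t-k}$ is $\mathcal H_{t-j-1}$-measurable for $j\le p$ and $k\ge1$. Hence each of
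$$\sum_td_t,\qquad\sum_t\eta_{t-j},\qquad\sum_t\langle d_t,w_{t-k}\rangle,\qquad\sum_t\langle\eta_{t-j},w_{t-k}\rangle\tag{9}$$
has orthogonal summands. By Lemma 2.1(ii), $\|w_t\|^2$, $\mathbb E\|d_t\|^2$ and $\mathbb E\|\eta_t\|^2$ are at most $\tau_m$.

With $\bar e=n^{-1}\sum_te_t$, we have
$$\hat g_k(\alpha)=\frac1n\sum_t\langle e_t,w_{t-k}\rangle-\langle\bar e,\bar w_k\rangle.\tag{10}$$
By (8) and (9), each term has root mean square at most $(1+|\alpha|_1)\tau_m/\sqrt n$. So $n\mathbb E|\hat g(\alpha)|^2\le4K(1+|\alpha|_1)^2\tau_m^2$. Taking $a=\alpha$ in (5) gives $\mathbb ES_n\le1$. Markov's inequality proves Theorem 4.2(i). ∎

### A.4 Proofs of Theorems 3.1 and 4.1

*Case (F).* The sequence $(\mu_t,U_t)$ is ergodic, being the product of an ergodic sequence and an independent i.i.d. one. The vectors $\xi_t$ are bounded and adapted to $\mathcal G_t$. By A.3, $\mathbb E[\xi_t\mid\mathcal G_{t-p-1}]=0$. Hence $\sum_{t\le n}\xi_t$ differs by a bounded amount from the sum of the stationary ergodic martingale differences
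$$\sum_{h=0}^p\big(\mathbb E[\xi_{t+h}\mid\mathcal G_t]-\mathbb E[\xi_{t+h}\mid\mathcal G_{t-1}]\big).$$
Their covariance is the long-run covariance of $\xi_t$, which is $\Sigma$. The martingale central limit theorem gives $n^{-1/2}\sum_t\xi_t\to_d\mathcal N(0,\Sigma)$. Since $\sqrt n\|\bar e\|=O_p(1)$ and $\bar w_k\to_p\mathbb Ew_t$, (10) yields
$$\sqrt n\,\hat g(\alpha)\to_d\mathcal N(0,\Sigma).$$

The ergodic theorem gives $\hat G\to_pG$. Theorem 3.1 follows from $\hat\alpha-\alpha=\hat G_1^{-1}(\hat g_1(\alpha),\dots,\hat g_p(\alpha))^\top$.

Next, $\max_t|\hat\xi_t(\hat\alpha)-\xi_t|\to_p0$, so $\hat\Sigma\to_p\Sigma$. Finally, $J_n$ is the squared distance from $\sqrt n\,\hat\Sigma^{-1/2}\hat g(\alpha)$ to the column space of $\hat\Sigma^{-1/2}\hat G$. The vector is asymptotically standard normal, and the matrix converges to one of rank $p$. So $J_n\to_d\chi^2_{K-p}$.

*Case (G).* The preceding argument also applies to $y_t=w_t=Q_t$, with $\eta_t=0$ and $d_t^\circ=Q_t-\mathbb E[Q_t\mid\mathcal G_{t-1}]$. We compare the two versions. Since $\mathbb E[M^{-1}|x_t|^2\mid\mu_t]=\|Q_t\|^2$, Lemma 2.1 gives
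$$\delta_n^2:=\mathbb E\|y_t-Q_t\|^2\le2\mathbb E\|Q_t-\Pi_{m_1}Q_t\|^2+M^{-1/4}\le2/m_1+M^{-1/4}\to0.$$
Each of $w_t-Q_t$, $d_t-d_t^\circ$ and $\eta_t$ has mean square norm at most $\delta_n^2$, and all variables are uniformly bounded.

The difference between the two versions of each sum in (9) is therefore a martingale whose increments have mean square $O(\delta_n^2)$. By (10), the two versions of $\sqrt n\,\hat g(\alpha)$ differ by $O_p(\delta_n)$. By boundedness, the two versions of $\hat G$ differ by $o_p(1)$. The same then follows for $\sqrt n\,\hat\alpha$, $\hat\Sigma$ and $J_n$, in that order. ∎

### A.5 Proofs of Propositions 3.2 and 3.3

*Proposition 3.2.* For $p=1$, $G_1=\mathbb E\|\Pi_m(Q_t-q)\|^2$. Keeping only the constant coefficient gives the first bound, and Lemma 2.1(iii) gives the second.

Let $v\ne0$, let $k$ be the largest index with $v_k\ne0$, and put $\eta_t'=w_t-Y_t$. Given the latent sequence, all $\eta_t$ and $\eta'_{t'}$ are independent and centered. So $\sum_{t=1}^nv^\top\xi_t$ splits into conditionally orthogonal terms: a constant, terms linear in one error, and multiples of $\langle\eta_t,\eta'_{t'}\rangle$.

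For $1\le t\le n$, the coefficient of $\langle\eta_t,\eta'_{t-k}\rangle$ is $v_k$, by maximality of $k$. Hence
$$v^\top\Sigma v\ge v_k^2\,\mathbb E\operatorname{tr}(C_tC_{t-k}),$$
where $C_t$ is the conditional covariance of $y_t$ on the range of $\Pi_m$.

If $x<x'$ lie in the support of $\mu_t$, then the support of $x_t$ contains the $M+1$ affinely independent vectors $(x,\dots,x,x',\dots,x')$. Also $L_m$ maps $\mathbb R^M$ onto the range of $\Pi_m$. Thus $C_t$ is almost surely positive definite, and $v^\top\Sigma v>0$. ∎

*Proposition 3.3.* The empirical quantile function is a linear function of the sorted sample, with norm at most one. So (8) holds with this function as $y_t$. As in (10),
$$\tilde\gamma(k)-\alpha\tilde\gamma(k-1)=\frac1n\sum_t\langle d_t-\alpha\eta_{t-1},y_{t-k}\rangle+O_p(n^{-1/2}),\qquad k=1,2.$$
For $k=2$ the right side is $O_p(n^{-1/2})$ by orthogonality. For $k=1$, writing $y_{t-1}=Y_{t-1}+\eta_{t-1}$ shows that it equals $-\alpha n^{-1}\sum_t\|\eta_t\|^2+O_p(n^{-1/2})$.

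Now $\|\eta_t\|^2\ge\langle\eta_t,1\rangle^2$, and $\langle\eta_t,1\rangle$ is the error of the sample mean in period $t$. Given the latent sequence, the variables $N\langle\eta_t,1\rangle^2$ are independent with bounded variances, and each has mean equal to the variance of $\mu_t$. Their average thus converges in probability to a positive constant. Since $\tilde\gamma(0)\le1$ and $\sqrt n/N\to\infty$, the first claim follows.

Moreover,
$$\tilde\gamma(1)=\frac\alpha n\sum_t\|Y_t-\bar Y\|^2+o_p(1)\ge\alpha\operatorname{Var}\langle Q_t,1\rangle+o_p(1).$$
The second claim follows from $\tilde\gamma(2)-\tilde\alpha\tilde\gamma(1)=(\alpha-\tilde\alpha)\tilde\gamma(1)+O_p(n^{-1/2})$. ∎

### A.6 Proof of Theorem 4.2(ii)

We have $\hat g_k(a)=\hat\gamma_{0k}-\sum_ja_j\hat\gamma_{jk}$, where
$$\hat\gamma_{jk}=\frac1n\sum_t\langle y_{t-j},w_{t-k}\rangle-\langle\bar y_j,\bar w_k\rangle.$$
Given the latent sequence, the $2n$ variables in this expression are independent, with means $\Pi_mQ_{t-j}$ and $\Pi_mQ_{t-k}$. Replacing them by these means changes $\hat\gamma_{jk}$ by at most $3\tau_m/\sqrt n$ in root mean square.

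Let $Z_t$ be either $\Pi_mQ_t$ or $\langle\Pi_mQ_{t-j},\Pi_mQ_{t-k}\rangle$. It is bounded by one. Its coupled version $Z_t^*$ has the same law and is independent of $Z_0$. So the lag-$t$ autocovariance is at most $2\mathbb E\|Z_t-Z_t^*\|$ in absolute value. By (6), these bounds sum to at most $4(D+K)$.

Writing $\gamma_m$ for the autocovariance of $\Pi_mQ_t$, we conclude that
$$\mathbb E\max_{j,k}|\hat\gamma_{jk}-\gamma_m(k-j)|\le C_1\tau_m/\sqrt n.$$
Suppose $\Delta_m\ge C\tau_m/\sqrt n$ with $C$ large. By Markov's inequality and compactness of $\Theta$, we have $\min_{a\in\Theta}|\hat g^{(m)}(a)|\ge\Delta_m/2$ with probability at least $1-\beta$. If $m\in\{m_1,m_2\}$, then $S_n\ge1/\beta$ on this event. This proves the second assertion.

For the first, orthogonality of $\Pi_m$ and (6) give
$$|\gamma(k)-\gamma_m(k)|=\big|\mathbb E\langle(I-\Pi_m)(Q_t-q),(I-\Pi_m)(Q_{t-k}-q)\rangle\big|\le A^2m^{-2s}.$$
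It remains to show that $\tau_m/\sqrt n+m^{-2s}\lesssim r_{n,N}$ for one of the two degrees. Note that $N/3\le M\le N/2$.

- If $M\ge n^{1/(8s)}$, take $m=m_1$. Then $\tau_m\le2$ and $\log M\ge(\log n)/(8s)$.
- Otherwise take $m=m_2$. Then $\tau_m/\sqrt n\le2n^{-1/4}\le2M^{-2s}$.

In both cases Lemma 2.1(iv) gives $m\gtrsim\min\{N,\sqrt{N\log n}\}$, which completes the proof. ∎

### A.7 Proof of Theorem 4.2(iii)

Let $n'=n+K+p$ be the number of observed periods.

*Step 1: a family of processes.* Take two laws $\mathsf P_\pm$ on the increasing homeomorphisms $Q$ of $[0,1]$ that satisfy
$$\|Q-\Pi_mQ\|\le m^{-s}\quad(m\ge1).\tag{11}$$
Let $q_\pm$ be their means. For $0\le\vartheta\le1/2$, let $V_t$ equal $V_{t-p-1}$ with probability $\vartheta$, and a fresh uniform sign otherwise. Given the stationary sign sequence, draw the $Q_t$ independently from $\mathsf P_{V_t}$. Call the resulting law $P_\vartheta$.

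In the coupling of (6), $\mu_t\ne\mu_t^*$ has probability at most $\vartheta^{\lceil t/(p+1)\rceil}$. These numbers sum to at most $p+1$, so $P_\vartheta\in\mathcal P_s(A,D)$. The law $P_0$ is an ATM(1) with $\alpha=0$ and $T_{\epsilon_t}=Q_t\circ q^{-1}$. Under $P_\vartheta$ we have $\gamma(1)=\dots=\gamma(p)=0$, so
$$\Delta\ge\gamma(p+1)=\tfrac\vartheta4\|q_+-q_-\|^2.\tag{12}$$

*Step 2: priors with matching moments.* Let $L\ge1$ be an integer and $E=\{1/(4L)\le|x|\le1\}$. If $f$ is a polynomial of degree at most $L$, Bernstein's inequality gives $|f'|\le2L\sup_{[-1,1]}|f|$ on $[-1/4,1/4]$. Hence
$$\sup_{[-1,1]}|f|\le\sup_E|f|+\tfrac12\sup_{[-1,1]}|f|,\qquad\text{so}\qquad|f(0)|\le2\sup_E|f|.$$
By the Hahn–Banach and Riesz theorems, there is a signed measure $\nu$ on $E$, of norm at most $2$, with $\int f\,d\nu=f(0)$ for all such $f$. Its total mass is one, so $\nu^+(E)\le3/2$.

Normalize $\delta_0+\nu^-$ and $\nu^+$ to probability measures, and dilate both by
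$$\omega=\omega_0\sqrt{L/N},\qquad L=\min\{N,\lceil\log(n'/\beta)\rceil\},$$
where $\omega_0\le1/8$ is a small constant. We obtain laws $\pi_\pm$ on $[-\omega,\omega]$ with three properties:

- their first $L$ moments agree;
- $\pi_+\{0\}\ge2/3$ and $\pi_-\{0\}=0$;
- neither charges $\{0<|\theta|<\delta\}$, where $\delta=\omega/(4L)=\omega_0/(4\sqrt{NL})$.

*Step 3: quantile functions.* Fix a smooth function $\kappa$ that vanishes near $0$ and $1$ and equals one on $[1/4,3/4]$. For $|\theta|\le\omega_0$, let $R_\theta$ be the quantile function of the density $1+\theta\kappa'$. Then $R_\theta(u)=u-\theta$ whenever $u-\theta\in[1/4,3/4]$.

Fix a smooth nondecreasing $\Gamma$ that equals $0$ on $(-\infty,-1/4]$ and $1$ on $[1/4,\infty)$. With $h=h_0\delta^{s-1/2}$ and $h_0$ a small constant, put
$$\Psi(x)=(1-h)x+h\,\Gamma\Big(\frac{x-1/2}\delta\Big),\qquad Q^\theta=\Psi\circ R_\theta=(1-h)R_\theta+h\Gamma_\theta,$$
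where $\Gamma_\theta(u)=\Gamma((u-\theta-1/2)/\delta)$.

To verify (11), let $\ell=\lceil s\rceil$. We use the Jackson inequality $\|f-\Pi_mf\|\le C_\ell m^{-\ell}\|f\|_{H^\ell}$ (Canuto and Quarteroni, 1982).

The approximation error of $\mathrm{id}$ is $12^{-1/2}$ for $m=1$ and zero afterwards. That of $R_\theta-\mathrm{id}$ is at most $C\omega_0m^{-\ell}$, because $R_\theta(u)$ is smooth in $(\theta,u)$ and $R_0=\mathrm{id}$. By Lemma 2.1(iii) and the Jackson inequality, that of $h\Gamma_\theta$ is at most
$$h\min\{m^{-1/2},Cm^{-\ell}\delta^{1/2-\ell}\}=h_0m^{-s}\min\{(m\delta)^{s-1/2},C(m\delta)^{s-\ell}\}\le Ch_0m^{-s}.$$
So both $Q^\theta$ and $R_\theta$ satisfy (11) when $\omega_0$ and $h_0$ are small enough, depending only on $s$.

*Step 4: separation.* Let $\mathsf P_\pm$ be the law of $Q^\theta$ under $\pi_\pm$, and put $\pi=\pi_+-\pi_-$. For $|u-1/2|\le\delta$ we have $R_\theta(u)=u-\theta$, which integrates to zero against $\pi$. Hence
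$$q_+(u)-q_-(u)=\begin{cases}h\,\pi(-\infty,0],&u-\frac12\in[\delta/4,3\delta/4],\\h\,\pi(-\infty,0),&u-\frac12\in[-3\delta/4,-\delta/4].\end{cases}$$
These two values differ by at least $2h/3$, so one has modulus at least $h/3$. Therefore
$$\|q_+-q_-\|^2\ge h^2\delta/18=h_0^2\delta^{2s}/18\gtrsim N^{-2s}+(N\log n)^{-s}.\tag{13}$$

*Step 5: indistinguishability.* Given $V_t=\pm1$, the sample of period $t$ is the coordinatewise image under $\Psi$ of a vector with density
$$f_\pm(x)=\int\prod_{i=1}^N\{1+\theta\kappa'(x_i)\}\,d\pi_\pm(\theta).$$
If $L=N$, then $f_+=f_-$. Otherwise, expand the product. Its terms are orthogonal in $L^2([0,1]^N)$ because $\int\kappa'=0$. Using $\binom Nk\le(\mathrm eN/k)^k$, we get for small $\omega_0$
$$\int(f_+-f_-)^2\le4\sum_{L<k\le N}\binom Nk(\omega\|\kappa'\|)^{2k}\le4\sum_{k>L}(\mathrm e\,\omega_0^2\|\kappa'\|^2)^k\le\mathrm e^{-2L}\le(\beta/n')^2.$$
In both cases, the data laws under any two sign sequences are within $\beta$ in total variation. So are the data laws under $P_0$ and $P_{1/2}$. By (12) and (13), this gives the last two terms of $r_{n,N}$.

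*Step 6: the parametric term.* Now let $\mathsf P_\pm$ be the point masses at $R_{\pm\omega_0}$, and take $\vartheta=\beta/\sqrt{n'}$. By (12), $\Delta\gtrsim n^{-1/2}$.

The likelihood ratio of the $n'$ signs with respect to $P_0$ is $\prod_t(1+\vartheta V_tV_{t-p-1})$, taken over pairs of observed periods. Its second moment is at most $(1+\vartheta^2)^{n'}$. The total variation distance is thus at most $\frac12(\mathrm e^{\beta^2}-1)^{1/2}\le\beta$.

Choosing the construction with the larger $\Delta$ proves the claim. ∎

### A.8 Proof of Theorem 4.3

*(ii) implies (i).* Suppose $N_n=N$ along a subsequence. Use Steps 1–5 of A.7 with $L=N$ and $s=3/2$. Then $h=h_0\delta$, so the derivative of $Q^\theta$ lies in $[1/C_0,C_0]$ when $\omega_0$ and $h_0$ are small. Thus $P_0\in\mathcal M$.

Every law in $\mathcal M$ is Markov of order $p$. The law $P_{1/2}$ is stationary and ergodic. Under it, $\mu_t$ is independent of $(\mu_{t-1},\dots,\mu_{t-p})$ but not of $\mu_{t-p-1}$, so $P_{1/2}\notin\mathcal M$. Along the subsequence the two laws give identical data distributions. The power against $P_{1/2}$ is therefore at most $\beta$ along it.

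*(i) implies (ii).* We proceed in four steps.

*Step 1: compactness.* With the $L^1$ metric, $\mathcal T$ is compact and inversion is an isometry. Convergence in $\mathcal T$ is equivalent to convergence at the interior continuity points of the limit.

Suppose $f_n\to f$ and $g_n\to g$, with $g$ strictly increasing. For all but countably many $u$, we have $g_n(u)\to g(u)$ and $g(u)$ is an interior continuity point of $f$. By monotonicity, $f_n(g_n(u))\to f(g(u))$ at these points. Each map $\alpha_j\odot T$ is strictly increasing, since $|\alpha_j|\le\bar\alpha<1$. Hence both right sides in (7) are jointly continuous in all the maps, the coefficients and $q$.

The coefficients, $q$ and the innovation law $\Lambda$ range over compact sets. For $\Lambda$, note that the mean constraint passes to weak limits almost everywhere, and then holds everywhere by monotonicity.

Consider laws of $(T_t,T_{\epsilon_t})_{t\in\mathbb Z}$ on the compact space $(\mathcal T^2)^{\mathbb Z}$. Stationarity, the recursion (7), and independence of each innovation from the past all pass to weak limits. Therefore $\mathcal M$ is weakly compact.

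*Step 2: the test.* Enumerate all product moments
$$\psi_l(t)=\prod_{i=1}^{d_l}\int x^{r_{li}}\,d\mu_{t-k_{li}}(x),\qquad l\ge1,$$
with integers $r_{li}\ge1$ and $k_{li}\ge0$. By the Stone–Weierstrass theorem, their expectations determine a stationary law. Let $k_l=\max_ik_{li}$. For $d_l\le N$, put
$$\hat\psi_l=\frac1n\sum_{k_l<t\le n}\prod_{i=1}^{d_l}X_{t-k_{li},\,i}^{r_{li}},\qquad\mathcal D_n=\min_{P\in\mathcal M}\sum_{l:\,d_l\le N}2^{-l}|\hat\psi_l-\mathbb E_P\psi_l|.$$
Reject when $\mathcal D_n>c_n/\beta$, where $c_n=\sup_{P\in\mathcal M}\mathbb E_P\mathcal D_n$. By Markov's inequality the level is at most $\beta$, for every $n$ and $N$.

Define $\bar{\mathcal D}_n$ in the same way from the latent averages $\bar\psi_l=n^{-1}\sum_{t=1}^n\psi_l(t)$, summing over all $l$. Given the latent sequence, the summands of $\hat\psi_l$ are unbiased for $\psi_l(t)$, lie in $[0,1]$ and are $k_l$-dependent. So
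$$\mathbb E|\hat\psi_l-\bar\psi_l|\le\min\{1,\sqrt{(2k_l+1)/n}+k_l/n\}.$$
Since $N\to\infty$, it follows that $\mathbb E|\mathcal D_n-\bar{\mathcal D}_n|\to0$ uniformly over all latent laws.

*Step 3: $c_n\to0$.* Suppose not. Then there are $\varepsilon>0$ and, along a subsequence, laws $P_n\in\mathcal M$ with $P_n(\bar{\mathcal D}_n>\varepsilon)>\varepsilon$. We may assume that their parameters $(\alpha_n,q_n,\Lambda_n)$ converge to $(\alpha,q,\Lambda)$.

Let $\mathbf v=(T_t,T_{\epsilon_t})_{t\in\mathbb Z}$ denote a path and $\mathsf S$ the shift. Take a countable dense set of continuous functions $f$ on $\mathcal T$, and one of continuous functions $g$ of the coordinates with negative index. Each quantity
$$\frac1n\sum_{t=1}^ng(\mathsf S^t\mathbf v)\Big\{f(T_{\epsilon_t})-\int f\,d\Lambda_n\Big\}\tag{14}$$
is an average of bounded martingale differences, so it tends to zero in $P_n$-probability. By a diagonal choice, there are paths $\mathbf v_n$ that satisfy (7) with coefficients $\alpha_n$, have $\bar{\mathcal D}_n>\varepsilon$, and make every average (14) tend to zero.

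Let $P^*$ be a subsequential limit of $n^{-1}\sum_{t=1}^n\delta_{\mathsf S^t\mathbf v_n}$. It is shift invariant. By (14), under $P^*$ the innovation $T_{\epsilon_0}$ has law $\Lambda$ and is independent of the past. By the continuity in Step 1, the recursion (7) holds with coefficients $\alpha$.

So the law of $(T_t\circ q)_t$ under $P^*$ belongs to $\mathcal M$. Along the subsequence, each $\bar\psi_l$ converges to the corresponding moment of this law. This contradicts $\bar{\mathcal D}_n>\varepsilon$.

*Step 4: power.* Let $P_1\notin\mathcal M$ be stationary and ergodic. By the ergodic theorem and Step 2,
$$\mathcal D_n\to_p\min_{P\in\mathcal M}\sum_l2^{-l}|\mathbb E_{P_1}\psi_l-\mathbb E_P\psi_l|.$$
The limit is positive, because $\mathcal M$ is compact and the moments determine the law. Since $c_n\to0$, the power tends to one. ∎
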